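\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newenvironment{pf}{\proof[\proofname]}{\endproof}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Example}{Example}
\newtheorem{Def}[Th]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\Delta}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\Res}{\operatorname{Res}}
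\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cdeg}{\operatorname{cdeg}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lcm}{\operatorname*{lcm}}

\newcommand{\rs}[1]{Section~\ref{S:#1}}
\newcommand{\rl}[1]{Lemma~\ref{L:#1}}
\newcommand{\rp}[1]{Proposition~\ref{P:#1}}
\newcommand{\rex}[1]{Example~\ref{ex:#1}}
\newcommand{\re}[1]{(\ref{e:#1})}
\newcommand{\rc}[1]{Corollary~\ref{C:#1}}
\newcommand{\rt}[1]{Theorem~\ref{T:#1}}

\begin{document}

\title[Toric residue of arbitrary polynomials]
{Toric residue of arbitrary polynomials\\ and combinatorial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soprounov proved that the toric residue of $n+1$ monomials on an
$n$-dimensional projective toric variety is the combinatorial degree of a
coloring of its polytope. We extend this theorem to any $n+1$ homogeneous
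polynomials without common zeros on any complete toric variety, with no
condition on their degrees or coefficients. The residue is a finite sum over
the cells of an arrangement of tropical hypersurfaces. Each cell contributes its
combinatorial degree times a coefficient of a divided difference of a product of
sparse resultants. We also characterize combinatorially the supports for which
the residue map is non-zero, and for all of them we write down an element of
residue one.
\end{abstract}

\maketitle

\section*{Introduction}

The toric residue $\Res_F$ is a linear function attached to $n+1$ homogeneous
polynomials $F_0,\dots,F_n$ without common zeros on a complete toric variety $X$
of dimension $n$. It was defined by Cox \cite{Cox} and, for arbitrary degrees,
by Cattani, Cox, and Dickenstein \cite{CCD}. The known methods of computing it
rely on positivity. For ample degrees there are a Gr\"obner basis algorithm
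\cite{CCD} and a determinantal formula \cite{AK}; see \cite{BC} for more recent
formulas under a positivity condition on $X$. For semiample degrees with
$n$-dimensional polytopes, the ideal of the $F_i$ has codimension one in the
critical degree \cite{CD}, so it suffices to know one element of residue one.
Khetan and Soprounov \cite{KS} showed that for semiample degrees such an element
exists exactly when the polytopes form an essential family. They constructed it
for $n=2$ and for polytopes with a common complete flag of faces. At the other
extreme lies the theorem of Soprounov \cite{Sop}. If $X$ is projective and the
$F_i$ are monomials whose product is divisible by every variable, then they
color the facets of a polytope, and the residue is the combinatorial degree of
this coloring. The computation of the residue for arbitrary non-ample divisors
is stated in \cite{Sop} as an open question.

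We answer this question by extending Soprounov's theorem to all $X$ and all $F$.
Let $A_i$ be a set of monomials of the degree of $F_i$ which contains those
occurring in $F_i$. Give these monomials generic real weights. The resulting
$n+1$ tropical hypersurfaces cut $\R^n$ into cells $Q_a$, where
$a\in A_0\times\dots\times A_n$ lists the dominant monomials. If the product of
these monomials is divisible by every variable, then the boundary of $Q_a$,
including its part at infinity, is colored by $n+1$ colors, and $Q_a$ has a
combinatorial degree. Our main result (\rt{main}) is the finite formula
$$\Res_F(H)=\frac1R\sum_a\cdeg(Q_a)\,\CT(h\,\nabla_aR).$$
Here $h$ is the Laurent polynomial corresponding to $H$, $\CT$ is the constant
term, $R$ is an explicit product of sparse resultants, and $\nabla_a$ is a
divided difference. The polynomial $R$ does not vanish when the $F_i$ have no
common zeros, so the formula applies whenever the residue is defined. The
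degrees need not be semiample or Cartier, and $X$ need not be projective or
simplicial. For monomials there is only one cell. In general $\cdeg(Q_a)$ is a
signed number of mixed cells (\rp{count}).

The proof goes through amoebas. If the compactified amoebas of the $F_i$ have no
common point, then the residue is a sum of constant terms of Laurent expansions,
weighted by the combinatorial degrees of the components of the complement
(\rt{amoeba}). For essential semiample degrees this condition is also necessary
(\rp{sharp}). The idea of expressing a residue through compact tori with
topological degrees as coefficients is due to Gelfond and Khovanskii \cite{GKh}.
Tori attached to amoebas, and their relation to residues, have been studied by
Tsikh and his collaborators, see \cite{FPT}. From \rt{amoeba} we obtain a
cancellation-free Laurent series for the residue (\rt{series}). Series for
special systems were known for binomials \cite{CDS2} and in mirror symmetry
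\cite{B,SV}. To sum the series we need a denominator. We obtain one by the
Koszul complex method of \cite{KS}, in the spirit of the denominator formulas of
Cattani, Dickenstein, and Sturmfels \cite{CDS}. We take the sparse resultants as
known, and we do not claim that $R$ is the least denominator.

In the last section we turn to elements of residue one. We give a formula for
such an element, linear in the coefficients of each $F_i$, whenever the residue
is not identically zero (\rt{one}). We also show that this happens if and only
if a certain colored simplicial complex carries a cycle of non-zero degree
(\rt{criterion}). The criterion contains both the non-vanishing of Soprounov's
degree and the essentiality condition of \cite{KS}.

\section{Combinatorial degree}\label{S:cdeg}

\subsection{Colorings}
Let $X$ be a toric variety of dimension $n\geq1$ given by a complete fan $\Sig$
in $N_\R$. We follow the notation of \cite{F}. Thus $M$ is the lattice dual to
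$N$, and $U_\sig$ and $O_\sig$ are the affine chart and the orbit of a cone
$\sig$. Fix a basis of $M$. It gives coordinates $t_1,\dots,t_n$ on the torus
$\T$ and orients $N_\R=\R^n$.

Let $\T_c\subset\T$ be the compact torus and $\mu:X\to B=X/\T_c$ the quotient
map. We identify $\mu(\T)$ with $N_\R$ by
$\mu(t)=(\log|t_1|,\dots,\log|t_n|)$. The compact space $B$ is the disjoint
union of the strata $B_\sig=\mu(O_\sig)=N_\R/\R\sig$. If $v$ is in the relative
interior of $\sig$, then $y-sv$ tends to the image of $y$ in $B_\sig$ as
$s\to+\infty$. Dilations of $N_\R$ extend to homeomorphisms of $B$ that preserve
the strata. Let
$$\D=\{(u_0,\dots,u_n)\in\R^{n+1}\ |\ u_0+\dots+u_n=1,\ u_i\geq0\}$$
be the standard simplex, oriented by $u_1,\dots,u_n$, and $\D^\circ$ its
interior.

\begin{Def}
A {\it coloring} of $B$ is a collection $C=(C_0,\dots,C_n)$ of closed subsets
with empty intersection. A continuous map $\phi:B\to\D$ is {\it characteristic}
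for $C$ if $\phi_i=0$ on $C_i$ for all $i$. An open set $E\subset N_\R$ is
{\it enclosed} if $\overline E\setminus E\subset C_0\cup\dots\cup C_n$, the
closure being taken in $B$.
\end{Def}

A partition of unity provides a characteristic map. If $E$ is enclosed, then
$\phi$ sends $\overline E\setminus E$ to $\p\D$. Hence
$\phi:E\cap\phi^{-1}(\D^\circ)\to\D^\circ$ is a proper map of oriented
$n$-manifolds. Characteristic maps form a convex set, so its degree does not
depend on $\phi$.

\begin{Def}
This degree is the {\it combinatorial degree} of $E$, denoted by $\cdeg(E)$. We
put $\cdeg(\emptyset)=0$.
\end{Def}

If $X$ is projective, the moment map identifies $B$ with a polytope. When the
$C_i$ are unions of facets and cover the boundary, $\cdeg(N_\R)$ is the
combinatorial degree of \cite{Sop}.

\begin{Lemma}\label{L:invariance}
Neither the property of being enclosed nor the combinatorial degree changes if
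\begin{enumerate}
\item we pull the coloring back by the map $B'\to B$ induced by a refinement of
$\Sig$;
\item we replace the $C_i$ by closed subsets $C_i'\subset C_i$ with the same
union.
\end{enumerate}
\end{Lemma}

\begin{pf}
The map $B'\to B$ is proper, and the preimage of $N_\R$ is $N_\R$. So it sends
the boundary of $E$ in $B'$ onto its boundary in $B$. In both cases a
characteristic map for the old coloring gives one for the new coloring.
\end{pf}

\subsection{Tropical cells}\label{S:cells}
Let $v_1,\dots,v_r$ be the primitive generators of the rays of $\Sig$ and
$D_1,\dots,D_r$ the corresponding divisors. Let $S=\C[x_1,\dots,x_r]$ be the
homogeneous coordinate ring, graded by $A_{n-1}(X)$, and put
$x_\Sig=x_1\cdots x_r$. We have $t^m=\prod_jx_j^{\langle m,v_j\rangle}$.

Fix arbitrary degrees $\alpha_i=[\sum_jl_{ij}D_j]$ for $0\leq i\leq n$. Fix
finite non-empty sets $A_i\subset M$ such that
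$z_{ia}=t^a\prod_jx_j^{l_{ij}}$ lies in $S$ for every $a\in A_i$. Put
$$F_i=\sum_{a\in A_i}c_{ia}z_{ia},\qquad f_i=\sum_{a\in A_i}c_{ia}t^a.$$
Let $\A$ be the affine space of the coefficients $c=(c_{ia})$, and $Z_i$ the zero
locus of $F_i$ in $X$. Let $\A^\circ\subset\A$ be the set where all $F_i\neq0$
and $Z_0\cap\dots\cap Z_n=\emptyset$. It is Zariski open, since $X$ is complete.
{\it We assume throughout that $\A^\circ$ is not empty.} Any system of non-zero
homogeneous polynomials without common zeros fits into this setting.

For $\sig\in\Sig$ let $A_i^\sig$ be the set of $a\in A_i$ such that $z_{ia}$
involves no $x_j$ with $v_j\in\sig$. The {\it base locus} $Y_i$ is the union of
the orbits $O_\sig$ with $A_i^\sig=\emptyset$. It is closed and lies in $Z_i$.
If $a\in A_i^\sig$, then $Z_i\cap U_\sig$ is defined by the regular function
$t^{-a}f_i$, whose restriction to $O_\sig$ is
$\sum_{b\in A_i^\sig}c_{ib}t^{b-a}$.

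Choose real weights $w=(w_{ia})$ and put
$\lambda_{ia}(y)=\langle a,y\rangle+w_{ia}$. We require $w$ to be
{\it generic} in the following sense. Whenever $a_i\in A_i'\subset A_i$ and there
is a point $y$ with $\lambda_{ib}(y)=\lambda_{ia_i}(y)$ for all $i$ and all
$b\in A_i'$, the vectors $b-a_i$, where $0\leq i\leq n$ and
$b\in A_i'\setminus\{a_i\}$, are linearly independent. This excludes finitely
many hyperplanes.

The functions $\psi_{ia}=e^{\lambda_{ia}}/\sum_{b\in A_i}e^{\lambda_{ib}}$ extend
continuously to $B\setminus\mu(Y_i)$. On a stratum $B_\sig$ of this set,
$\psi_{ia}>0$ exactly when $a\in A_i^\sig$. For $\kappa\geq1$ consider the open
set
$$V_i(\kappa)=\{p\in B\setminus\mu(Y_i)\ |\ \text{for some $a$, }\
\psi_{ia}(p)>\kappa\,\psi_{ib}(p)\ \text{ for all }b\neq a\},$$
and put $C_i=B\setminus V_i(1)$. Thus $C_i$ consists of the $i$-th tropical
hypersurface and the base locus.

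\begin{Lemma}\label{L:empty}
The sets $C_0,\dots,C_n$ form a coloring of $B$.
\end{Lemma}

\begin{pf}
Suppose they have a common point in $B_\sig$, and let $I$ be the set of $i$ with
$A_i^\sig\neq\emptyset$. For each $i\in I$ the maximum of $\psi_{ia}$ at this
point is attained at two elements $a_i\neq b_i$ of $A_i^\sig$. By genericity the
vectors $b_i-a_i\in\sig^\perp$ are linearly independent. So the equations
$t^{b_i-a_i}=1$, $i\in I$, have a solution in $O_\sig$ at which their
differentials are independent. By the implicit function theorem, if $f_i$ is
close to $t^{b_i}-t^{a_i}$ for all $i\in I$, then these $F_i$ have a common zero
in $O_\sig$. The other $F_i$ vanish on all of $O_\sig$. Hence $\A^\circ$ is not
dense in $\A$, a contradiction.
\end{pf}

For $a=(a_0,\dots,a_n)\in A_0\times\dots\times A_n$ put
$z_a=z_{0a_0}\cdots z_{na_n}$ and $c_a=c_{0a_0}\cdots c_{na_n}$.

\begin{Def}
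The {\it cell} of $a$ is the open polyhedron
$$Q_a=\{y\in N_\R\ |\ \lambda_{ia_i}(y)>\lambda_{ib}(y)\ \text{ for all $i$ and
all }b\in A_i\setminus\{a_i\}\}.$$
We call $a$ {\it admissible} if $x_\Sig$ divides $z_a$.
\end{Def}

\begin{Lemma}\label{L:admissible}
A non-empty cell $Q_a$ is enclosed if and only if $a$ is admissible.
\end{Lemma}

\begin{pf}
Suppose $p\in\overline Q_a\setminus Q_a$ lies in no $C_i$. For every $i$ the
value $\psi_{ia_i}(p)$ is maximal by continuity, and so it is the unique maximum.
As $p\notin Q_a$, we have $p\in B_\sig$ with $\sig\neq0$, and $a_i\in A_i^\sig$
for all $i$. Then the variables of $\sig$ do not divide $z_a$.

Conversely, suppose $x_j$ does not divide $z_a$. Then $a_i$ minimizes $v_j$ on
$A_i$ for all $i$. For $y\in Q_a$ the ratios $\psi_{ib}/\psi_{ia_i}$ do not
increase along the ray $y-sv_j$. The limit of this ray is a point of
$\overline Q_a\setminus Q_a$ which lies in no $C_i$.
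\end{pf}

Thus $\cdeg(Q_a)$ is defined for every admissible $a$.

\subsection{Computing the degree}\label{S:refine}
Fix a smooth projective refinement $\Sig'$ of $\Sig$, with morphism
$\pi:X'\to X$, such that $\Sig'$ refines the normal fan of each $\conv A_i$ and
each $\pi^{-1}(Y_i)$ is a union of invariant divisors. The last condition holds
as soon as $\Sig'$ refines a barycentric subdivision of $\Sig$. Indeed, for
$0\neq\tau\in\Sig'$ the smallest cones of $\Sig$ containing the various rays of
$\tau$ then form a chain. So some ray $\rho$ of $\tau$ satisfies
$\pi(D_\rho)=\pi(\overline O_\tau)$.

For $\tau\in\Sig'$ let $A_i(\tau)\neq\emptyset$ be the set of points of $A_i$ at
which all vectors of $\tau$ attain their minimum on $A_i$. The functions
$t^{-a}f_i$ on the charts $U_\tau$, where $a\in A_i(\tau)$, define a section of a
line bundle $L_i$ on $X'$. This bundle is generated by the $t^a$, $a\in A_i$. Let
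$G_i$ be the zero locus of the section. If $\tau\subset\sig\in\Sig$, then
$A_i^\sig\subset A_i(\tau)$, so $\pi^{-1}(Z_i)=\pi^{-1}(Y_i)\cup G_i$.

To each ray $\rho$ of $\Sig'$ with $\pi(D_\rho)\subset Y_0\cup\dots\cup Y_n$
assign one color $i$ such that $\pi(D_\rho)\subset Y_i$. Let $\Lambda_i$ be the
set of rays of color $i$. The hypersurfaces
\begin{equation}\label{e:Zprime}
Z_i'=G_i\cup\bigcup_{\rho\in\Lambda_i}D_\rho\ \subset\ \pi^{-1}(Z_i)
\end{equation}
have the same union as the $\pi^{-1}(Z_i)$. Call $\tau\in\Sig'$ a {\it rainbow
cone} if its rays are colored and have distinct colors; the zero cone is
included. Let $I(\tau)\subset\{0,\dots,n\}$ be the set of colors that do not occur
in $\tau$.

Let $a$ be admissible. A {\it corner} of $a$ is a rainbow cone $\tau$ with
$0\in I(\tau)$, together with points $b_i\in A_i(\tau)\setminus\{a_i\}$ for
$i\in I(\tau)\setminus\{0\}$, such that the following holds at some $y\in N_\R$.
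The maximum of $\lambda_{ib}(y)$ over $b\in A_i(\tau)$ is attained exactly at
$a_i$ and $b_i$ if $i\in I(\tau)\setminus\{0\}$, and exactly at $a_i$ for the
other $i$. In the first case put $m_i=a_i-b_i$. If $i$ is a color of $\tau$,
choose $m_i\in M$ equal to $1$ on the generator of the ray of color $i$ and to
$0$ on the other rays of $\tau$.

\begin{Prop}\label{P:count}
The degree $\cdeg(Q_a)$ is the sum of $\sgn\det(m_1,\dots,m_n)$ over the corners
of $a$.
\end{Prop}

\begin{pf}
The $\psi_{ib}$ are continuous on $B'=X'/\T_c$. Let $C_i'\subset B'$ be the union
of the images of the $D_\rho$, $\rho\in\Lambda_i$, and of the set where
$\max_b\psi_{ib}$ is attained more than once. By \rl{invariance} we may use the
coloring $C'$.

Let $p\in\overline Q_a\cap C_1'\cap\dots\cap C_n'$ lie in the stratum of $\tau$.
Each $\psi_{ia_i}(p)$ is maximal. By genericity there are at most $n-\dim\tau$
further pairs $(i,b)$ with $\psi_{ib}(p)$ maximal, and $\tau$ has at most
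$\dim\tau$ colors. Each of $1,\dots,n$ must be accounted for in one of these two
ways. So both bounds are attained, and $p$ determines a corner.

Conversely, for a corner the vectors $a_i-b_i$ form a basis of $\tau^\perp$.
Hence $y$ is unique modulo $\R\tau$ and defines a point $p$ in the stratum of
$\tau$. Put $u_i=|t^{m_i}|$ if $i$ is a color of $\tau$, and
$u_i=\lambda_{ia_i}-\lambda_{ib_i}$ for the other $i\geq1$. These are coordinates
on $B'$ near $p$. In them $Q_a=\{u_1>0,\dots,u_n>0\}$ and $C_i'=\{u_i=0\}$ for
$i\geq1$, while $p\notin C_0'$.

Choose a characteristic map with $\phi_i^{-1}(0)=C_i'$ such that $\phi_i=|u_i|$
for $i\geq1$ near each of these points $p$. A point of $\D^\circ$ close to the
vertex $(1,0,\dots,0)$ has exactly one preimage in $Q_a$ near each $p$, and no
other preimages in $Q_a$. The sign of the Jacobian there is
$\sgn\det(m_1,\dots,m_n)$.
\end{pf}

\section{Toric residue}

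\subsection{Amoebas}
Let $Z_0,\dots,Z_n$ be hypersurfaces in $X$ with empty intersection, and $\omega$
a Zariski $n$-form regular outside their union. Then $\omega$ is a \v Cech
cocycle for the cover by the sets $X\setminus Z_i$. We write $\Res_Z(\omega)$ for
the image of its class under the trace map
$\Tr_X:H^n(X,\widehat\Omega^n_X)\to\C$. This number does not change when we pass
to a refinement of the fan, because the trace is compatible with pull-back (see
\cite[Proposition 2.1]{KS}). By refinement of covers, it also does not change
when we shrink the $Z_i$, provided $\omega$ stays regular outside their union.

For $c\in\A^\circ$ and $H\in S_\nu$, where $\nu=\sum_i\alpha_i-\deg x_\Sig$ is
the critical degree, the toric residue \cite{Cox,CCD} is
$\Res_F(H)=\Res_Z(\omega_F(H))$, where
$$\omega_F(H)=\frac{H\,\Omega}{F_0\cdots F_n}=\frac hf\,\frac{dt}t,\qquad
f=f_0\cdots f_n,\qquad h=\frac{x_\Sig H}{\prod_{i,j}x_j^{l_{ij}}}.$$
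Here $\Omega$ is the Euler form, $dt/t=\bigwedge_kdt_k/t_k$, and $h$ is a Laurent
polynomial in $t$. On $\PP^n$ with $t_k=x_k/x_0$ we have
$\Res_{(x_0,\dots,x_n)}(1)=1$.

If $X$ is smooth, the trace is a universal multiple of the integral of a
Dolbeault representative \cite[Appendix]{Cox}. Let $\phi_0,\dots,\phi_n$ be a
smooth partition of unity with $\supp\phi_i\cap Z_i=\emptyset$. The class of
$\omega$ is represented by
$\pm n!\,\omega\wedge\bar\p\phi_1\wedge\dots\wedge\bar\p\phi_n$. Since $\omega$
has type $(n,0)$, we get
\begin{equation}\label{e:dolbeault}
\Res_Z(\omega)=\gamma_n\int_X\omega\wedge d\phi_1\wedge\dots\wedge d\phi_n,
\end{equation}
where $\gamma_n$ depends only on $n$. The form
$d\phi_1\wedge\dots\wedge d\phi_n$ vanishes wherever some $\phi_i$,
$0\leq i\leq n$, is zero, since there $d\phi_i=0$ and $\sum_jd\phi_j=0$.

\begin{Lemma}\label{L:integral}
In this situation suppose that the $\phi_i$ are $\T_c$-invariant, and view
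$\eta=n!\,d\phi_1\wedge\dots\wedge d\phi_n$ as a form on $N_\R$.
\begin{enumerate}
\item If $\phi$ is characteristic for a coloring and $E$ is enclosed, then
$\int_E\eta=\cdeg(E)$.
\item If $\omega=g\,dt/t$ and $\langle g\rangle_y$ is the mean value of $g$ on
$\mu^{-1}(y)$, then
$$\Res_Z(\omega)=\int_{N_\R}\langle g\rangle_y\,\eta.$$
\end{enumerate}
\end{Lemma}

\begin{pf}
The closed unit polydiscs of the affine charts cover $X$. On each of them $\phi$
is a smooth function of the moduli of the coordinates, so $\eta$ is absolutely
integrable. For a continuous function $\varrho$ with compact support in
$\D^\circ$ we have
$$\int_E\varrho(\phi)\,\eta=\cdeg(E)\ n!\int_\D\varrho\,du_1\cdots du_n.$$
The form $\eta$ vanishes on $\phi^{-1}(\p\D)$. Letting $\varrho$ increase to $1$
gives (1).

Integrating \re{dolbeault} along the fibers of $\mu$ gives (2) up to a factor
that depends only on $n$. To find this factor take $X=\PP^n$, $Z_i=\{x_i=0\}$,
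and $g=1$. The residue is $1$. By (1) the integral is $\cdeg(N_\R)$ for the
coloring by the $\mu(Z_i)$. This is also $1$, since the characteristic map
$(|x_i|^2/\sum_j|x_j|^2)_i$ is an orientation-preserving diffeomorphism from
$N_\R$ to $\D^\circ$.
\end{pf}

The {\it amoeba} of $F_i$ is the compact set $\mu(Z_i)\subset B$. The complement
of $\bigcup_i\mu(Z_i)$ in $N_\R$ has finitely many components $E$, and over each
of them $h/f$ has a Laurent expansion in $t$ (see \cite{FPT}). We denote its
constant term by $\CT_E(h/f)$. It equals $\langle h/f\rangle_y$ for any $y\in E$.

\begin{Th}\label{T:amoeba}
Let $X$ be a complete toric variety and $F_0,\dots,F_n$ non-zero homogeneous
polynomials whose amoebas have no common point. Color $B$ by the amoebas. Then
for every $H$ of critical degree
$$\Res_F(H)=\sum_{E\text{ \rm enclosed}}\cdeg(E)\,\CT_E(h/f).$$
\end{Th}

\begin{pf}
By \rl{invariance} we may pull everything back to a smooth refinement. The sets
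$X\setminus\mu^{-1}(\mu(Z_i))$ form an invariant open cover, so averaging gives
an invariant partition of unity subordinate to it. By \rl{integral} it remains to
show that $\CT_E(h/f)=0$ if $E$ is not enclosed.

In that case $\overline E$ contains a point $p\notin N_\R$ which lies in no
amoeba. Choose an affine chart with monomial coordinates $\xi_1,\dots,\xi_n$
which contains $\mu^{-1}(p)$, with $\xi_1=0$ on $\mu^{-1}(p)$. The form
$\omega_F(H)=\pm(h/f)\,d\xi/(\xi_1\cdots\xi_n)$ is holomorphic on a neighborhood
of $\mu^{-1}(p)$ which is a product of discs and annuli, the first factor being a
disc. So $h/f$ is holomorphic there and vanishes for $\xi_1=0$. Hence
$\langle h/f\rangle_y=0$ for $y\in E$ close to $p$.
\end{pf}

The amoeba of a monomial does not meet $N_\R$. So the first consequence is
Soprounov's theorem \cite[Theorems 2.2 and 2.3]{Sop}, without projectivity and
for every numerator.

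\begin{Cor}\label{C:monomial}
Let $z_0,\dots,z_n$ be monomials without common zeros on a complete toric
variety. If $x_\Sig$ divides $z_0\cdots z_n$, then $\Res_z(H)$ is $\cdeg(N_\R)$
times the coefficient of $z_0\cdots z_n/x_\Sig$ in $H$. Otherwise $\Res_z=0$.
\end{Cor}

\begin{Rem}
Suppose that $F_0$ is a monomial and that on every orbit other than $\T$ one of
$F_1,\dots,F_n$ restricts to a non-zero monomial. Then the amoebas have no common
point. This is the setting of the Gelfond--Khovanskii formula \cite{GKh}.
\end{Rem}

\subsection{Laurent series}
Fix $a\in A_0\times\dots\times A_n$ and put $\beta_i=c_{ia_i}-t^{-a_i}f_i$. It
involves only the $c_{ib}$ with $b\neq a_i$. For $q\in\C[c,t^{\pm1}]$ define the
{\it expansion of $q/f$ at $a$} by
\begin{equation}\label{e:expansion}
[q/f]_a=q\prod_{i=0}^n\Big(t^{-a_i}\sum_{k\geq0}\beta_i^k\,c_{ia_i}^{-k-1}\Big).
\end{equation}
This is a formal Laurent series in $c$ whose coefficients are Laurent polynomials
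in $t$. Let $\Gamma_a(q)$ be its constant term with respect to $t$.

Suppose $a$ is not admissible, say $x_j$ does not divide $z_a$, and let $h$ come
from $H\in S_\nu$. Then every monomial $t^m$ of $[h/f]_a$ has
$\langle m,v_j\rangle\geq1$, and therefore
\begin{equation}\label{e:vanish}
\Gamma_a(h)=0.
\end{equation}

\begin{Th}\label{T:series}
For $s>0$ large enough, the torus $\{|c_{ia}|=e^{sw_{ia}}\}$ lies in $\A^\circ$.
On it, for every $H\in S_\nu$,
$$\Res_F(H)=\sum_{a\text{ \rm admissible}}\cdeg(Q_a)\,\Gamma_a(h),$$
and the series with $\cdeg(Q_a)\neq0$ converge absolutely.
\end{Th}

\begin{pf}
By \rl{empty} and compactness, the sets $V_i(\kappa)$ cover $B$ for some
$\kappa>1$. Dilation by $s$ carries $V_i(\kappa)$ to the set $V_i(\kappa^s)$ for
the weights $sw$. It also carries cells to cells and preserves their degrees. So
we may assume that $s=1$ and $\kappa\geq2\max_i|A_i|$.

Then over each point of $V_i(\kappa)$ one term of $F_i$ exceeds in modulus twice
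the sum of the moduli of the other terms. Hence $V_i(\kappa)$ does not meet
$\mu(Z_i)$, and $c\in\A^\circ$. Choose an invariant partition of unity $\phi$ on
$X'$ subordinate to the preimages of the $V_i(\kappa)$. It is characteristic for
the pull-back of the coloring $C$.

The form $\eta$ is supported in $\bigcap_iV_i(\kappa)$, whose part in $N_\R$ lies
in the union of the cells. Over a point $y$ of $Q_a\cap\bigcap_iV_i(\kappa)$ the
series $[h/f]_a$ converges absolutely, so $\langle h/f\rangle_y=\Gamma_a(h)$. If
there is no such point, then $\eta=0$ on $Q_a$. The theorem now follows from
\rl{integral}, \rl{admissible}, and \re{vanish}.
\end{pf}

In every monomial of $\Gamma_a(h)$ the variables with negative exponents are
exactly the $c_{ia_i}$. So the contributions of different cells never cancel.

\section{The general formula}

\subsection{A denominator}
Fix $0\neq H\in S_\nu$. For a ray $\rho$ of $\Sig'$ with primitive generator
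$v_\rho$ put
$$e_\rho=1+\sum_{i=0}^n\min_{a\in A_i}\langle a,v_\rho\rangle
-\min_{m\in\supp h}\langle m,v_\rho\rangle.$$
For generic $c$ this is the order of the pole of $\omega_F(H)$ along $D_\rho$. By
\re{Zprime}, every ray with $e_\rho>0$ is colored.

For a rainbow cone $\tau$ let
$$W_\tau=\{(x,c)\in\overline O_\tau\times\A\ |\ x\in G_i\ \text{ for all }
i\in I(\tau)\}.$$
This is a vector bundle over $\overline O_\tau$, and $|I(\tau)|=n+1-\dim\tau$. So
$W_\tau$ is irreducible of dimension $\dim\A-1$. If its image in $\A$ is a
hypersurface, let $R_\tau\in\Z[c]$ be its irreducible equation. Otherwise put
$R_\tau=1$. Thus $R_\tau$ is the sparse resultant of the supports $A_i(\tau)$,
$i\in I(\tau)$, in the sense of \cite{St}. It is homogeneous in the coefficients
of each $f_i$. Define
\begin{equation}\label{e:R}
R=\lcm_\tau\ R_\tau^{\,1+\sum_{\rho\subset\tau}(e_\rho-1)},
\end{equation}
where $\tau$ runs over the rainbow cones all of whose rays have $e_\rho>0$.

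\begin{Prop}\label{P:denominator}
The polynomial $R$ has no zeros on $\A^\circ$, and $R\cdot\Res_F(H)$ is the
restriction to $\A^\circ$ of a polynomial $\Psi\in\C[c]$.
\end{Prop}

\begin{pf}
Put $\cL_i=L_i(\sum e_\rho D_\rho)$, where the sum is over the $\rho\in\Lambda_i$
with $e_\rho>0$. View $f_i$ as a section $s_i$ of $\cL_i$ on $X'\times\A$. Then
$\omega_F(H)=\theta/(s_0\cdots s_n)$, where $\theta=h\,dt/t$ is a regular section
of $\Omega^n_{X'}\otimes\cL_0\otimes\dots\otimes\cL_n$.

Let $W$ be the subscheme defined by $s_0,\dots,s_n$, and $\cI$ its ideal. At a
point $(x,c)$ of $W$, for each $i$ either $x\in G_i$ or $x\in D_\rho$ for some
$\rho\in\Lambda_i$ with $e_\rho>0$. So the components of $W$ are the $W_\tau$ for
the cones $\tau$ in \re{R}. By \re{Zprime} the fiber of $W$ over a point of
$\A^\circ$ is empty, which proves the first claim. Moreover $W$ has pure
codimension $n+1$. Hence it is a local complete intersection and has no embedded
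components.

At the generic point of $W_\tau$ the ideal $\cI$ is generated by the local
equations of the $G_i$, $i\in I(\tau)$, and the powers $\xi_\rho^{e_\rho}$, where
$\xi_\rho$ is a local equation of $D_\rho$ and $\rho\subset\tau$. Indeed, the
$G_i$ with $i\notin I(\tau)$ do not pass through this point. For $a\in A_i(\tau)$
the derivative of $t^{-a}f_i$ with respect to $c_{ia}$ is $1$. So the equations of
the $G_i$, $i\in I(\tau)$, and the $\xi_\rho$ generate the maximal ideal. Its
power with exponent $1+\sum_\rho(e_\rho-1)$ therefore lies in $\cI$.

Remove from $\A$ the images of those components $W_\tau$ for which $R_\tau=1$. We
obtain an open set $\A'\supset\A^\circ$ whose complement has codimension at least
two. By the above, $R$ is a section of $\cI$ on $X'\times\A'$. On this variety
consider the Koszul complex of the $s_i$, with terms
$$K^p=\bigoplus_{|J|=p}\Omega^n_{X'}\otimes\bigotimes_{i\in J}\cL_i.$$
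Since the $s_i$ form a regular sequence along $W$, the sequence
$$0\to K^0\to K^1\to\dots\to K^n\to\cI K^{n+1}\to0$$
is exact. Its iterated connecting homomorphism sends $R\theta$ to a class in
$H^n(X'\times\A',K^0)$. The traces of this class on the fibers form a regular
function on $\A'$, that is, a polynomial.

Over $c\in\A^\circ$ the sequence restricts to the exact Koszul complex on $X'$.
Division by $\prod_{i\in J}s_i$ maps this resolution of $\Omega^n_{X'}$ to the
\v Cech resolution for the cover $\{s_i\neq0\}$. So the class restricts to that of
$R(c)\,\theta/(s_0\cdots s_n)$, up to a sign depending only on $n$ (compare
\cite[Lemma 3.3]{KS}). Its trace is $\pm R(c)\Res_F(H)$.
\end{pf}

\subsection{The numerator}
For $a\in A_i$ define an operator on $\Z[c,t^{\pm1}]$ by
$$\nabla_{ia}q=\frac{q-q|_{c_{ia}\,\mapsto\,c_{ia}-t^{-a}f_i}}{f_i}.$$
Thus $\nabla_{ia}q$ is the quotient in the Euclidean division of $q$ by $f_i$, as
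polynomials in $c_{ia}$. Operators with different $i$ commute. For
$a=(a_0,\dots,a_n)$ put $\nabla_a=\nabla_{0a_0}\cdots\nabla_{na_n}$. Let $\CT$
denote the constant term of a Laurent polynomial in $t$. We can now state the main
theorem.

\begin{Th}\label{T:main}
Let $X$ be any complete toric variety of dimension $n$. Let $F_0,\dots,F_n$ be
non-zero homogeneous polynomials of any degrees, supported on $A_0,\dots,A_n$,
without common zeros on $X$. Let $H\neq0$ be of critical degree and $R$ the
polynomial \re{R}. Then $R(c)\neq0$, and for any generic weights $w$
$$\Res_F(H)=\frac1{R(c)}\sum_{a\text{ \rm admissible}}
\cdeg(Q_a)\,\CT(h\,\nabla_aR)(c).$$
In particular, if $H$ has integer coefficients, then $R\cdot\Res_F(H)\in\Z[c]$.
\end{Th}

\begin{pf}
Multiply the identity of \rt{series} by $R$. By \rp{denominator} and the
uniqueness of Fourier coefficients on a torus, we get an equality of formal series
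\begin{equation}\label{e:formal}
\Psi=\sum_{a\text{ admissible}}\cdeg(Q_a)\,\Gamma_a(Rh).
\end{equation}
Now keep on both sides only the monomials in $c$ with non-negative exponents. The
left side does not change. For a polynomial $q(u)$, the polynomial part of
$q(u)\sum_{k\geq0}\beta^ku^{-k-1}$ is $(q(u)-q(\beta))/(u-\beta)$. Apply this to
each factor of \re{expansion}, with $u=c_{ia_i}$ and $u-\beta_i=t^{-a_i}f_i$. We
see that the polynomial part of $[R/f]_a$ is $\nabla_aR$. So the polynomial part
of $\Gamma_a(Rh)$ is $\CT(h\nabla_aR)$.
\end{pf}

\begin{Rem}\label{R:semiample}
Suppose all $Y_i$ are empty, as happens when the degrees are semiample and $A_i$
consists of all lattice points of the polytope of $\alpha_i$. Then no ray is
colored, and $R$ is the sparse resultant of $A_0,\dots,A_n$. A tuple $a$ is
admissible when $a_0+\dots+a_n$ is interior to $\sum_i\conv A_i$. So the sum runs
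over the bounded cells, whose degrees are those of \cite{Sop} for polytopes with
colored facets. Unlike the methods that reduce $H$ to an element of residue one,
the formula does not need the ideal of the $F_i$ to have codimension one in
$S_\nu$.
\end{Rem}

\begin{Example}\label{ex:line}
On $\PP^1$ let $f_0=c_0+c_1t+c_2t^2$ and $f_1=d_0+d_1t$. Then
$R=c_0d_1^2-c_1d_0d_1+c_2d_0^2$. Choose $w$ so that the tropical root of $f_1$
lies between two tropical roots of $f_0$. The bounded cells are $Q_{(1,0)}$ and
$Q_{(1,1)}$, of degrees $-1$ and $1$. We have $\nabla_{(1,0)}R=-d_1t^{-1}$ and
$\nabla_{(1,1)}R=-d_0t^{-2}$. For $h=h_1t+h_2t^2$ the theorem gives
$\Res_F(H)=(h_1d_1-h_2d_0)/R$, which is the residue of $\omega_F(H)$ at the root
of $f_1$.
\end{Example}

One may ask whether the simpler formula of \rt{amoeba} holds for all $F$. Notice
that this theorem applies to the powers $F^k=(F_0^k,\dots,F_n^k)$ with the same
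coefficients $\cdeg(E)$. The next statement shows that its hypothesis cannot be
weakened.

\begin{Prop}\label{P:sharp}
Suppose all $Y_i$ are empty, $c\in\A^\circ$, and $\Res_F\neq0$. Assume there are
constants $\delta_E$ such that $\Res_{F^k}(H)=\sum_E\delta_E\CT_E(h/f^k)$ for all
$k\geq1$ and all $H$ of critical degree for $F^k$, where
$\omega_{F^k}(H)=(h/f^k)\,dt/t$. Then the amoebas of the $F_i$ have no common
point.
\end{Prop}

\begin{pf}
Choose $H\in S_\nu$ with $\Psi\neq0$. Since $\deg\Psi=\deg R-n-1$, the resultant
$R$ is non-constant, irreducible, and does not divide $\Psi$. It vanishes at every
system with a common zero.

Pick a point $y_E$ in each $E$. As a function of the coefficients, the sum
$\Phi=\sum_E\delta_E\langle h/f\rangle_{y_E}$ is holomorphic on the open set of
systems whose amoebas miss all $y_E$. Let $\cO$ be the component of this set that
contains $c$. Every partial derivative of $\omega_F(H)$ with respect to the
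coefficients has the form $\omega_{F^k}(H')$. By \re{dolbeault}, differentiation
commutes with the residue. So $\Phi$ and $\Psi/R$ have the same Taylor series at
$c$, and $R\Phi=\Psi$ on $\cO$. If $R$ had a zero in $\cO$, then $\Psi$ would
vanish on an open piece of $\{R=0\}$ and be divisible by $R$. Hence no system in
$\cO$ has a common zero.

Translating each $Z_i$ by its own element of $\T_c$ preserves the amoebas and so
gives a system in $\cO$. If the amoebas had a common point, one of these systems
would have a common zero.
\end{pf}

\section{Polynomials of residue one}

\subsection{An explicit element}
The divided differences of \rt{main} also produce an element of residue one. The
proof uses the Cartier operator on Laurent series, a familiar tool for constant
terms (see for example \cite{BV}).

\begin{Th}\label{T:one}
Let $H\in S_\nu$ be a monomial whose residue is not identically zero on
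$\A^\circ$. Let $c^k$ be a monomial that occurs in $\Psi=R\cdot\Res_F(H)$, with
coefficient $\Psi_k\neq0$. Let $\e_a\in\Z$ be the coefficient of $c^k$ in
$\CT(h\nabla_aR)$. Then
$$\Theta_F=\frac1{\Psi_k}\sum_{a\text{ \rm admissible}}\e_a\,c_a\,
\frac{z_a}{x_\Sig}$$
has critical degree, and $\Res_F(\Theta_F)=1$ for all $c\in\A^\circ$.
\end{Th}

\begin{pf}
The number $\e_a$ is the coefficient of $c^k$ in $\Gamma_a(Rh)$. By \re{vanish} it
is zero unless $a$ is admissible. So the Laurent polynomial corresponding to
$\Psi_k\Theta_F$ is
$$\tilde h=\sum_a\e_a\,c_a\,t^{a_0+\dots+a_n}.$$

Let $\ell$ be a prime greater than all entries of $k$. Define an operator on
formal series by
$$\cC\Big(\sum\gamma_{m,u}\,c^mt^u\Big)=\sum\gamma_{k+\ell m,\,\ell u}\,c^mt^u.$$
It commutes with taking the constant term in $t$. It takes polynomials in $c$ to
polynomials, since $k+\ell m\geq0$ implies $m\geq0$. As $\Psi$ is homogeneous,
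$\cC(\Psi)=\Psi_k$. We have $f^\ell\equiv f(c^\ell,t^\ell)$ modulo $\ell$, and
$\cC(g\cdot g'(c^\ell,t^\ell))=\cC(g)\,g'$. Writing
$Rh/f=Rhf^{\ell-1}/f^\ell$, we obtain for every $a$
\begin{equation}\label{e:cartier}
\cC\big([Rh/f]_a\big)\equiv[q/f]_a\pmod\ell,\qquad q=\cC(Rhf^{\ell-1}).
\end{equation}
In the coefficients of each $f_i$, the degree of $c^k$ is one less than that of
$R$, and hence $\ell$ less than that of $Rhf^{\ell-1}$. So $q$ is linear in the
coefficients of each $f_i$, and we may write $q=\sum_aq_a(t)\,c_a$.

Compare the coefficients of $c^0$ in \re{cartier}. On the right we get
$q_a(t)\,t^{-a_0-\dots-a_n}$. The coefficient of $c^k$ in $[Rh/f]_a$ is a Laurent
polynomial in $t$ which does not depend on $\ell$ and has constant term $\e_a$.
For large $\ell$ it has no other exponent divisible by $\ell$, so on the left we
get $\e_a$. Thus $q\equiv\tilde h$ modulo $\ell$.

Now apply $\cC$ to \re{formal} and use \re{cartier}:
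$$\Psi_k\equiv\sum_{a\text{ admissible}}\cdeg(Q_a)\,\Gamma_a(\tilde h)\pmod\ell.$$
Both sides are series with integer coefficients that do not depend on $\ell$.
Since the congruence holds for all large primes, it is an equality. By
\rt{series}, $\Res_F(\Theta_F)=1$ on a Zariski dense subset of $\A^\circ$. By
\rp{denominator} the residue is a regular function on $\A^\circ$, so it equals $1$
everywhere.
\end{pf}

In \rex{line} take $h=t$, so that $\Psi=d_1$. We get
$\tilde h=(c_0d_1-c_1d_0)\,t-c_2d_0\,t^2$, whose residue is indeed $R/R=1$.

\subsection{Non-vanishing of the residue}
It remains to decide when \rt{one} applies. Consider the colored divisors $D_\rho$
of \rs{refine} and the divisors $G_0,\dots,G_n$, and give $G_i$ the color $i$. By
Bertini's theorem, for generic $c$ they are smooth and meet transversally. Let $K$
be their nerve, the simplicial complex formed by the subsets with non-empty
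intersection. By the consistency criterion for generic sparse systems \cite{Kh},
its simplices are the pairs $(\tau,I)$, where $\tau\in\Sig'$ has all its rays
colored, $I\subset\{0,\dots,n\}$, and
$$\dim\sum_{i\in J}\conv A_i(\tau)\geq|J|\quad\text{for all }J\subset I.$$
Each simplex has at most $n$ vertices. Sending the vertices of color $i$ to the
$i$-th vertex of $\D$, we get a simplicial map $\chi:K\to\p\D$. The {\it degree}
of a reduced $(n-1)$-cycle on $K$ is the multiple of the fundamental cycle to
which $\chi$ takes it. In other words, it is the sum of the coefficients of the
simplices with colors $1,\dots,n$, oriented in this order.

\begin{Th}\label{T:criterion}
The following are equivalent:
\begin{enumerate}
\item $\Res_F\neq0$ for some $c\in\A^\circ$;
\item $\Res_F\neq0$ for all $c\in\A^\circ$;
\item some polynomial of critical degree, linear in the coefficients of each
$F_i$, has residue one for all $c\in\A^\circ$;
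\item $\cdeg(Q_a)\neq0$ for some admissible $a$;
\item $K$ has a rational $(n-1)$-cycle of non-zero degree.
\end{enumerate}
\end{Th}

\begin{pf}
\rt{one} gives (1)$\Rightarrow$(3), and (3)$\Rightarrow$(2)$\Rightarrow$(1) is
clear. \rt{main} gives (1)$\Rightarrow$(4).

For the remaining implications take $c$ generic. Let $\cD$ be the sum of the
colored $D_\rho$ and the $G_i$. Let $\tilde K$ be its dual complex, which has one
cell for each connected component of each intersection. There is a natural map
$\tilde K\to K$, and we define the degree of a cycle on $\tilde K$ as that of its
image. We use two known facts.

First, let $\cD$ be any simple normal crossing divisor on a smooth projective
$n$-fold $X'$. Taking iterated residues at the points where $n$ components meet
maps $H^0(X',\Omega^n(\cD))$ onto the space of reduced complex $(n-1)$-cycles of
the dual complex. This is the surjection from $F^nH^n(X'\setminus\cD)$ to the part
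of weight $2n$ in Deligne's theory \cite[3.2]{De}; see also \cite{BD}.

Second, if $Z_1'\cap\dots\cap Z_n'$ is finite, then $\Res_{Z'}(\omega)$ is the sum
of the local Grothendieck residues at its points \cite[Theorem 0.4]{CCD}. For
$\omega\in H^0(X',\Omega^n(\cD))$ this says that $\Res_{Z'}(\omega)$ is the degree
of the cycle of $\omega$.

(4)$\Rightarrow$(5) Take $H=z_a/x_\Sig$, so that $h=t^{a_0+\dots+a_n}$. The
coefficient of $c_a^{-1}$ in the series of \rt{series} is $\cdeg(Q_a)\neq0$. Hence
$\Res_F(H)\neq0$ for generic $c$. For this $H$ all $e_\rho\leq1$, so
$\omega_F(H)\in H^0(X',\Omega^n(\cD))$. Its cycle has non-zero degree. Then $K$
has a complex cycle of non-zero degree, and therefore a rational one.

(5)$\Rightarrow$(1) Over a dense Zariski open subset of $\A$, the intersection
corresponding to a simplex $(\tau,I)$ of $K$ varies in a smooth proper family. Its
total space is irreducible, being open in a vector bundle over $\overline O_\tau$.
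So monodromy acts on $\tilde K$, through a finite group, by automorphisms over $K$,
and it is transitive on the cells over each simplex. By averaging, every rational
cycle of $K$ lifts to $\tilde K$. Hence there is
$\omega\in H^0(X',\Omega^n(\cD))$ with $\Res_{Z'}(\omega)\neq0$. As a form on $X$
it has at most simple poles, all along components of the $Z_i$. So
$\omega=\omega_F(H)$ for some $H\in S_\nu$, and $\Res_F(H)\neq0$.
\end{pf}

For monomials whose product is divisible by $x_\Sig$, the complex $K$ is the
sphere triangulated by $\Sig'$. Condition (5) then says that the combinatorial
degree in \rc{monomial} is not zero. If all $Y_i$ are empty, then $K$ is a
subcomplex of $\p\D$, and (5) says that $K=\p\D$. This means that the polytopes
$\conv A_i$ form an essential family, and we recover \cite[Theorem 3.2]{KS}.

\end{document}
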